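\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}

\DeclareMathOperator{\cf}{cf}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[Path partitions with infinitely many colours]{Partitioning complete bipartite graphs with infinitely many edge colours into monochromatic paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"urger and Pitz proved that if $\kappa$ is infinite and the edges of $K_{\kappa,\kappa}$ are coloured with $r<\omega$ colours, then the vertices can be partitioned into $2r-1$ monochromatic generalised paths, no colour being used more than twice.

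We extend their theorem to an infinite number $\mu<\kappa$ of colours. If $\kappa$ is a singular strong limit, then partitions using no colour more than twice exist for all colourings if and only if $\cf\kappa>2^\mu$. For a wider class of singular cardinals $\kappa$, the optimal number of paths is $\mu$, unless $\cf\kappa=\mu^+$, when it is $\mu^+$. Together with our results for regular $\kappa$, this settles both problems for all $\kappa$ and $\mu$ in the constructible universe. We also answer a question of Todor\v{c}evi\'c: in ZFC, every colouring of the complete graph of order $\aleph_{\omega_2}$ with countably many colours has a monochromatic path of full size, and consistently no smaller infinite cardinal has this property.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{$\mu$-colouring} of a graph we mean a map from its edge set to the cardinal $\mu$. Unless stated otherwise, $\mu$ is infinite.

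Extending a result of Erd\H{o}s, Rado \cite{R} showed in 1978 that every finitely coloured $K_{\aleph_0}$ has a vertex partition into monochromatic paths of different colours. In order to ask the same for larger graphs, he defined a \emph{generalised path} to be a graph with a well-order of its vertices in which the set of predecessors of any vertex $v$ has a cofinal subset consisting of neighbours of $v$. Such a graph is connected, and each vertex is adjacent to its immediate successor. We shall simply speak of \emph{paths}. A path is \emph{monochromatic in colour $i$} if it is a path in the graph formed by the edges of colour $i$; a single vertex may be given any colour.

After Elekes, Soukup, Soukup and Szentmikl\'ossy \cite{ESSS} had settled the case of $K_{\aleph_1}$ and two colours, D.~Soukup \cite{S17} extended Rado's theorem to all infinite complete graphs. He conjectured a bipartite analogue, which he had proved for countable graphs \cite{S15}. B\"urger and Pitz confirmed his conjecture.

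\begin{theorem}[B\"urger and Pitz \cite{BP}]\label{thm:BP}
If $\kappa$ is infinite and $1\le r<\omega$, then every $r$-coloured $K_{\kappa,\kappa}$ has a partition into at most $2r-1$ monochromatic paths in which no colour is used more than twice.
\end{theorem}

The number $2r-1$ is optimal \cite[Theorem 2.4.1]{S15}. Nor can $\kappa$ be allowed to be finite: Li and Wang \cite{LW} have shown that finite balanced complete bipartite graphs may need $\Omega(r\log r)$ paths. This leaves the assumption that there are only finitely many colours. Soukup \cite[\S8]{S17} raises the problem of removing it. As a first step he records a question of Todor\v{c}evi\'c about the class $\mathcal P$ of infinite cardinals $\kappa$ for which every $\aleph_0$-coloured $K_\kappa$ contains a monochromatic path of size $\kappa$: is $\mathcal P$ non-empty in ZFC, and if so, what is its least element?

Our first main result gives an exact threshold for the bound on the use of each colour in Theorem~\ref{thm:BP}.

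\begin{theorem}\label{thm:twice}
Let $\mu$ be infinite, and let $\kappa>\mu$ be weakly compact or a singular strong limit. The following are equivalent.
\begin{enumerate}[label=\upshape(\roman*)]
\item Every $\mu$-coloured $K_{\kappa,\kappa}$ has a partition into monochromatic paths in which no colour is used more than twice.
\item $\cf\kappa>2^\mu$.
\end{enumerate}
If they hold, then every $\mu$-coloured $K_\kappa$ has a partition into monochromatic paths of different colours.
\end{theorem}

Our second main result concerns the number of paths. Let $p(\kappa,\mu)$ be the least cardinal $\tau$ such that every $\mu$-coloured $K_{\kappa,\kappa}$ has a partition into at most $\tau$ monochromatic paths. Here we need much less than a strong limit. Write $\cf([\sigma]^\theta)$ for the least size of a cofinal subset of $([\sigma]^\theta,\subseteq)$.

\begin{definition}
A cardinal $\chi\ge\lambda$ is \emph{adequate} for the cardinal $\lambda$ if $\cf([\sigma]^\theta)\le\chi$ for all cardinals $\aleph_0<\theta\le\sigma<\nu\le\lambda$ with $\nu=\aleph_\nu$. A singular cardinal $\kappa$ is \emph{tame} if for every $\lambda<\kappa$ some $\chi<\kappa$ is adequate for $\lambda$.
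\end{definition}

All singular strong limits are tame, and so are all singular cardinals up to the first fixed point of the $\aleph$-function. \emph{Every} singular cardinal is tame if GCH holds or if $0^\sharp$ does not exist. Indeed, in both cases $\cf([\sigma]^\theta)\le\sigma^+$ for uncountable $\theta$, in the second by Jensen's covering theorem.

\begin{theorem}\label{thm:number}
Let $\mu<\kappa$ be infinite cardinals.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $\kappa$ is singular and tame, then $p(\kappa,\mu)=\mu^+$ if $\cf\kappa=\mu^+$, and $p(\kappa,\mu)=\mu$ otherwise.
\item If $\kappa$ is the successor of a regular cardinal or of a cardinal of cofinality at most $\mu$, or if $\kappa$ is regular and has a non-reflecting stationary subset, then $p(\kappa,\mu)=\kappa$.
\item If $\kappa$ is weakly compact, or if $\kappa=\nu^+$ for a singular limit $\nu$ of strongly compact cardinals with $\cf\nu>\mu^+$, then $p(\kappa,\mu)=\mu$.
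\end{enumerate}
\end{theorem}

In the constructible universe these results cover every case.

\begin{corollary}\label{cor:L}
Assume $V=L$. For every infinite cardinal $\kappa$ and every finite or infinite cardinal $\mu\ge1$,
\[
p(\kappa,\mu)=\begin{cases}
2\mu-1&\text{if $\mu$ is finite,}\\
\mu&\text{if $\aleph_0\le\mu<\kappa$ and $\kappa$ is weakly compact,}\\
\mu&\text{if $\aleph_0\le\mu<\kappa$, $\kappa$ is singular and $\cf\kappa\ne\mu^+$,}\\
\mu^+&\text{if $\aleph_0\le\mu<\kappa$, $\kappa$ is singular and $\cf\kappa=\mu^+$,}\\
\kappa&\text{otherwise.}
\end{cases}
\]
For $\aleph_0\le\mu<\kappa$, partitions using no colour more than twice exist for all colourings if and only if $\kappa$ is weakly compact, or singular with $\cf\kappa>\mu^+$.
\end{corollary}

Our answer to Todor\v{c}evi\'c's question is as follows.

\begin{corollary}\label{cor:P}
In {\upshape ZFC}, $\aleph_{\omega_2}\in\mathcal P$, and no successor of a regular cardinal lies in~$\mathcal P$. Any element of $\mathcal P$ below $\aleph_{\omega_2}$ has the form $\aleph_{\alpha+1}$ with $\cf\alpha=\omega_1$. If $0^\sharp$ does not exist, then $\min\mathcal P=\aleph_{\omega_2}$.
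\end{corollary}

We do not obtain a complete classification in ZFC. Theorem~\ref{thm:number} does not cover singular cardinals that are not tame, should there be any, or regular cardinals outside (ii) and (iii). Part (iii) shows that, granted large cardinals, the formula in Corollary~\ref{cor:L} is not a theorem of ZFC. We also leave open whether $\min\mathcal P<\aleph_{\omega_2}$ is consistent.

With infinitely many colours, partitions into monochromatic \emph{connected} sets were studied by Hajnal, Komj\'ath, L.~Soukup and Szalkai \cite{HKSS}. Large highly connected and well-connected monochromatic sets were studied by Bergfalk, Hru\v{s}\'ak and Shelah \cite{BHS}, Bergfalk \cite{B} and Lambie-Hanson \cite{LH}. The last of these papers derives negative results from square principles and positive results from strongly compact cardinals; our use of ultrafilters for (iii) starts in the same way. From Soukup \cite[\S4]{S17} we take the idea of cutting a path into pieces and reassembling them inside a highly linked set. Our proofs do not rely on the theorems for finitely many colours.

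\subsection*{Notation}
We write $N(v,i)$ for the set of vertices joined to $v$ in colour $i$, and $G[X,B]$ for the bipartite subgraph between $X$ and $B$. Concatenation of well-ordered sets is denoted by $\cat$. A stationary set $S\subseteq\kappa$ is \emph{non-reflecting} if $S\cap\eta$ is non-stationary in $\eta$ for every $\eta<\kappa$ of uncountable cofinality. Standard set-theoretic facts can be found in \cite{Jech}.

\section{A high-level proof of Theorem~\ref{thm:number}}\label{sec:high}

In this section we reduce Theorem~\ref{thm:number} and the corollaries to three lemmas and Theorem~\ref{thm:twice}. The latter is proved separately in Section~\ref{sec:twice}.

\subsection{A rough outline}
Since we may use infinitely many paths, it will be enough to cover one bipartition class $X$ at a time, using vertices from the other class $B$. With finitely many colours, one would sort the vertices of $X$ by their colour towards an ultrafilter on $B$. Sufficiently complete ultrafilters need not exist, so we sort by the colour towards a vertex $b\in B$ outside an elementary submodel that includes $X$. This requires $|B|>|X|$.

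Any two vertices of $N(b,i)$ then have many common neighbours in colour $i$, which takes care of the successor steps of a path. For the limit steps we have to borrow vertices from outside $N(b,i)$ (Section~\ref{sec:threads}), and we have to ensure that different colours borrow different vertices (Section~\ref{sec:small}). When $|X|=|B|$ is singular, we do this for bounded parts of $X$ and join the resulting pieces (Section~\ref{sec:full}).

\subsection{The three ingredients}
The first two lemmas cover one class.

\begin{lemma}\label{lem:small}
Let $G$ be a $\mu$-coloured complete bipartite graph with classes $X$ and $B$. Suppose that $\mu\le\chi<|B|$ and that $\chi$ is adequate for $|X|$. Then $X$ is covered by at most $\mu$ disjoint monochromatic paths.
\end{lemma}

\begin{lemma}\label{lem:full}
Let $G$ be a $\mu$-coloured complete bipartite graph with classes $X$ and $B$, where $|X|\le|B|=\kappa$. Suppose that
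\begin{enumerate}[label=\upshape(\alph*)]
\item $\kappa$ is singular and tame with $\cf\kappa>\mu^+$, or
\item $\kappa=\nu^+$ for a singular limit $\nu$ of strongly compact cardinals with $\cf\nu>\mu^+$.
\end{enumerate}
Then $X$ is covered by at most $\mu$ disjoint monochromatic paths.
\end{lemma}

The third, proved in Section~\ref{sec:negative}, supplies the lower bounds.

\begin{lemma}\label{lem:negative}
Let $\mu$ and $\kappa$ be infinite. In each of the following cases, $K_\kappa$ has a $\mu$-colouring without a monochromatic path of size $\kappa$:
\begin{enumerate}[label=\upshape(\alph*)]
\item $\cf\kappa\le\mu^+$;
\item $\kappa=\nu^+$, where $\nu$ is singular and $\cf\nu\le\mu$;
\item $\kappa$ is regular and uncountable and has a non-reflecting stationary subset.
\end{enumerate}
\end{lemma}

Case (c) includes $\kappa=\lambda^+$ for every regular $\lambda$, as the ordinals of cofinality $\lambda$ form a non-reflecting stationary subset of $\lambda^+$.

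\subsection{Combining the ingredients}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
Split one class of $K_{\kappa,\kappa}$ into $\mu$ non-empty parts, and give colour $i$ to all edges meeting the $i$th part. No monochromatic path meets two parts, so $p(\kappa,\mu)\ge\mu$. If a colouring has no monochromatic path of size $\kappa$, then at least $\cf\kappa$ paths are needed. Restricting the colourings of Lemma~\ref{lem:negative} to a spanning $K_{\kappa,\kappa}$ therefore gives the remaining lower bounds. Since trivially $p(\kappa,\mu)\le\kappa$, this proves (ii). For weakly compact $\kappa$, the upper bound follows from Theorem~\ref{thm:twice}.

In the remaining cases, let $\tau$ be the asserted value of $p(\kappa,\mu)$.

\begin{claim}
If $X$ and $B$ are subsets of opposite classes and $|B|=\kappa$, then $X$ is covered by at most $\tau$ disjoint monochromatic paths in $G[X,B]$.
\end{claim}

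\begin{claimproof}
This is Lemma~\ref{lem:full}, unless $\kappa$ is singular and tame with $\cf\kappa\le\mu^+$. In that case, partition $X$ into sets $X_\alpha$ of size ${<}\kappa$ and $B$ into sets $B_\alpha$ of size $\kappa$, for $\alpha<\cf\kappa$. Lemma~\ref{lem:small} applies to each $G[X_\alpha,B_\alpha]$, and $\mu\cdot\cf\kappa=\tau$.
\end{claimproof}

Partition one class into sets $V_0,V_2,\dots$ and the other into sets $V_1,V_3,\dots$, all of size $\kappa$. For $n=0,1,\dots$ in turn, apply the claim with $X$ the set of vertices of $V_n$ not yet covered and with $B=V_{n+1}$, which is still untouched. This partitions the graph into at most $\aleph_0\cdot\tau=\tau$ monochromatic paths.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:L}]
The finite case is Theorem~\ref{thm:BP} and its sharpness. If $\mu\ge\kappa$, the first colouring in the last proof, with $\kappa$ parts, gives $p(\kappa,\mu)=\kappa$. In $L$, GCH holds, and every uncountable regular cardinal that is not weakly compact has a non-reflecting stationary subset \cite{Jen}. So the rest follows from Theorems~\ref{thm:twice} and~\ref{thm:number}.
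\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:P}]
The cardinal $\kappa=\aleph_{\omega_2}$ is tame. By Theorem~\ref{thm:number}, a spanning $K_{\kappa,\kappa}$ of an $\aleph_0$-coloured $K_\kappa$ has a partition into countably many monochromatic paths, and one of these has size $\kappa$. Lemma~\ref{lem:negative} excludes from $\mathcal P$ all successors of regular cardinals, all successors of cardinals of countable cofinality, and all limit cardinals below $\aleph_{\omega_2}$. Finally, if $0^\sharp$ does not exist, then $\square_\nu$ holds for every singular $\nu$, and so $\nu^+$ has a non-reflecting stationary subset.
\end{proof}

\section{Constructing long threads}\label{sec:threads}

Let $G$ be a complete bipartite graph with classes $X$ and $B$ and a $\mu$-colouring~$c$, and let $\chi$ be a cardinal with $\mu\le\chi<|B|$.

\subsection{Threads}
We first describe only the trace of a path on $X$, and choose its vertices in $B$ at the very end.

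\begin{definition}
Let $i$ be a colour and let $T$ be a subset of $X$ equipped with a well-order. A \emph{connector} for $x\in T$ is a vertex of $B$ that is joined in colour $i$ to $x$ and to all elements of a cofinal subset of the predecessors of $x$. We call $T$ an \emph{$i$-thread} if every vertex of $T$ but the first has more than $\chi$ connectors. A \emph{thread} is an $i$-thread for some $i$. We write $x\sim_i y$ if $|N(x,i)\cap N(y,i)|>\chi$.
\end{definition}

If $x$ has an immediate predecessor $y$, then the condition on $x$ says that $x\sim_i y$. The following facts are immediate from the definition.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If $|X|\le\chi^+$, then disjoint threads extend to disjoint monochromatic paths. Indeed, we can recursively choose distinct connectors for all non-first vertices, and place each connector immediately before its vertex.
\item\label{T2} Every interval of an $i$-thread is an $i$-thread.
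\item\label{T3} Let $u,v$ be consecutive on an $i$-thread $T$, and let $Q$ be an $i$-thread disjoint from $T$ with first vertex $u'\sim_i u$ and last vertex $v'\sim_i v$. Then inserting $Q$ between $u$ and $v$ gives an $i$-thread. Disjoint threads may be inserted at any number of different places simultaneously.
\end{enumerate}

\subsection{Rich threads}
For the rest of this section and in the next, assume that $\chi$ is adequate for $|X|$; in particular, $|X|\le\chi$. A \emph{model} is an elementary submodel $M$ of a sufficiently large $H(\Theta)$ such that $|M|=\chi$, $\chi+1\subseteq M$ and $X,B,c\in M$. Every element of $M$ of size at most $\chi$ is a subset of $M$. Thus $X\subseteq M$, and for $b\in B\setminus M$,
\begin{equation}\label{star}
\text{every set in $M$ that contains $b$ has more than $\chi$ elements.}\tag{$*$}
\end{equation}
Fix a model $M$ and $b\in B\setminus M$. By \eqref{star}, we have $x\sim_i y$ for all $x,y\in N(b,i)$.

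A \emph{slot} of an $i$-thread is a pair of consecutive vertices that both lie in $N(b,i)$. The thread is \emph{rich} if each of its infinite intervals contains a slot. It is \emph{closed} if it has a first and a last vertex and both lie in $N(b,i)$. An infinite rich thread has as many slots as vertices.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Inserting disjoint closed rich $i$-threads into distinct slots of a rich $i$-thread, from which they are disjoint, gives a rich $i$-thread. In particular, a rich $i$-thread of infinite size $\rho$ can absorb up to $\rho$ further vertices of $N(b,i)$.
\item\label{R2} Let $T$ be a rich thread whose order type is a cardinal $\lambda$, let $\aleph_0\le\rho<\lambda$ and let $|W|<\lambda$. Then $T$ has an interval of order type $\rho$ avoiding $W$, and a closed interval of size $\rho$ avoiding $W$.
\end{enumerate}

For \ref{R1}, only richness needs checking. An interval of type $\omega$ in the new thread either has a tail inside one inserted thread, or contains infinitely many old vertices and hence an old slot $uv$. In the latter case, $u$ and its new successor form a slot. For \ref{R2}, note that $T$ has $\lambda$ disjoint intervals of type $\rho+\omega$, and that one of them avoids $W$.

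\begin{lemma}\label{lem:glue}
Let $\lambda$ be singular, $Y\subseteq X$, and $I$ a set of fewer than $\lambda$ colours. Suppose that for each $i\in I$, the set $Y$ contains rich $i$-threads whose order types are cardinals with supremum $\lambda$. Then $Y$ contains pairwise disjoint rich $i$-threads of order type $\lambda$, one for each $i\in I$.
\end{lemma}

\begin{proof}
Let $\theta=\cf\lambda$, and let $(\rho_\alpha)_{\alpha<\theta}$ be an increasing sequence of infinite cardinals with supremum $\lambda$. Using \ref{R2}, first choose for every $i\in I$ a rich $i$-thread $T_i\subseteq Y$ of type $\theta$. Then, in order of increasing $\alpha$, choose closed rich $i$-threads $Q_{\alpha,i}\subseteq Y$ of size $\rho_\alpha$. At every stage fewer than $\lambda$ vertices have been used, so all these threads can be chosen disjoint. Insert $Q_{\alpha,i}$ into the $\alpha$th slot of $T_i$. The resulting thread has size $\lambda$, and its proper initial segments are smaller.
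\end{proof}

The next lemma is the only place where the definition of adequacy is used.

\begin{lemma}\label{lem:catch}
Let $Y\in M$ be a subset of $X$ and let $N\subseteq Y$, where $|N|=|Y|=\lambda$ is singular. For every sufficiently large regular $\theta<\lambda$ there is $S\in M$ with $S\subseteq Y$ and $|S|=|S\cap N|=\theta$.
\end{lemma}

\begin{proof}
Write $\lambda=\aleph_\delta$. Let $\theta<\lambda$ be regular with $\theta>\cf\lambda$, and with $\theta>\delta$ if $\delta<\lambda$. Among the sets $S\in M$ with $S\subseteq Y$ and $|S\cap N|\ge\theta$, choose one of least size $\sigma$, and enumerate it in order type $\sigma$ inside $M$. The proper initial segments of this enumeration lie in $M$, so each contains fewer than $\theta$ elements of $N$. Hence $S\cap N$ is cofinal in the enumeration and has order type $\theta$. It follows that $\cf\sigma=\theta$, and so $\sigma<\lambda$.

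If $\delta<\lambda$, then all singular cardinals below $\lambda$ have cofinality less than $\theta$, so $\sigma=\theta$ and we are done. Otherwise $\lambda=\aleph_\lambda$. By adequacy and elementarity, $M$ then contains a cofinal subset of $[S]^\theta$ of size at most $\chi$. All members of this family lie in $M$, and one of them includes $S\cap N$.
\end{proof}

\subsection{Rich threads of full length}
We can now prove the main result of this section.

\begin{lemma}\label{lem:long}
Let $Y\in M$ be a subset of $X$, and suppose that $|Y|=|Y\cap N(b,i)|=\lambda$ is infinite. Then $Y$ contains a rich $i$-thread of order type $\lambda$.
\end{lemma}

\begin{proof}
We use induction on $\lambda$. Put $N=Y\cap N(b,i)$ and write $\sim$ for $\sim_i$. If $\lambda=\aleph_0$, enumerate $N$. If $\lambda$ is singular, combine Lemma~\ref{lem:catch}, the induction hypothesis and Lemma~\ref{lem:glue}. So let $\lambda$ be regular and uncountable, and identify $Y$ with $\lambda$ by a bijection in $M$. Let
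\[
D=\{x<\lambda\colon x\sim y\text{ for unboundedly many }y\in N\},
\]
so that $N\subseteq D$. Neither $N$ nor $D$ need lie in $M$, but we can interpolate locally.

\begin{claim}
For each $\gamma<\lambda$ there is $S_\gamma\in M$ with $N\cap\gamma\subseteq S_\gamma\subseteq D\cap\gamma$.
\end{claim}

\begin{claimproof}
As $\lambda$ is regular, there is $y\in N$ so large that no $x\in\gamma\setminus D$ satisfies $x\sim y$. Take $S_\gamma=\{x<\gamma\colon x\sim y\}$.
\end{claimproof}

We construct closed rich $i$-threads $T_\xi\subseteq Y$ of size ${<}\lambda$, for $\xi<\lambda$, each an initial segment of all later ones. Writing $\gamma_\xi$ for the least ordinal with $T_\xi\subseteq\gamma_\xi$, we require that
\begin{equation}\label{req}
T_{\xi+1}\setminus T_\xi\text{ is infinite},\qquad D\cap\gamma_\xi\subseteq T_{\xi+1},\qquad T_{\xi+1}\cap(N\setminus\gamma_\xi)\ne\emptyset.\tag{$\dagger$}
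\end{equation}
By the first condition, an interval of type $\omega$ in a union of such threads lies in a single one of them, so these unions are rich. Hence $\bigcup_{\xi<\lambda}T_\xi$ will be as required. Let $T_0$ be a single vertex of $N$.

\emph{Successor steps.} Put $\gamma=\gamma_\xi$. By closing off in $\omega$ steps, find $\gamma'<\lambda$ such that
\[
\nu:=|\gamma'|=|N\cap[\gamma,\gamma')|\ge\aleph_0.
\]
The interval $[\gamma,\gamma')$ lies in $M$, so by induction it contains a rich $i$-thread $Q$ of type~$\nu$. After deleting a finite initial segment, $Q$ starts in $N$. For each $x\in(D\cap\gamma')\setminus(T_\xi\cup Q)$, choose $y,y'\in N\setminus\gamma'$ with $y\sim x\sim y'$, all these vertices being distinct, and insert $yxy'$ into its own slot of $Q$. The result $Q'$ is a rich $i$-thread of type $\nu$ that is disjoint from $T_\xi$ and includes $S_{\gamma'}\setminus\gamma$.

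Pick $z\in N\setminus(T_\xi\cup Q')$. The vertex $b$ is joined in colour $i$ to $z$ and to $\nu$ vertices of $S_{\gamma'}\setminus\gamma$. By \eqref{star}, more than $\chi$ vertices of $B$ have this property. Every subset of $Q'$ of size $\nu$ is cofinal in $Q'$, so $T_{\xi+1}=T_\xi\cat Q'\cat z$ is a closed rich $i$-thread. It satisfies~\eqref{req}.

\emph{Limit steps.} Let $T=\bigcup_{\eta<\xi}T_\eta$ and $\gamma=\sup_{\eta<\xi}\gamma_\eta$. By \eqref{req}, we have $S_\gamma\subseteq T\subseteq\gamma$, and $N\cap\gamma$ is unbounded in $\gamma$. Pick $z\in N\setminus\gamma$. The vertex $b$ is joined in colour $i$ to $z$ and to a subset of $S_\gamma$ that is unbounded in $\gamma$. By \eqref{star}, so are more than $\chi$ vertices of $B$. Such a subset of $S_\gamma$ is not included in any $T_\eta$ with $\eta<\xi$, so it is cofinal in $T$. Hence we may put $T_\xi=T\cat z$.
\end{proof}

\section{Covering the smaller bipartition class}\label{sec:small}

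In this section we prove Lemma~\ref{lem:small}. Lemma~\ref{lem:long} provides a long thread for each colour, and our task is to make these threads disjoint.

\subsection{Splitting subsets of $\mu^+$}
For sets of size $\mu^+$ we use the following variant of Ulam's matrix. Statements of this kind are studied systematically by Inamdar and Rinot \cite{IR}. We claim no novelty for it and include a proof for completeness.

\begin{lemma}\label{lem:split}
There are functions $h_\beta$ with domain $\mu^+$, for $\beta<\mu^+$, with the following property. If $N\subseteq\mu^+$ is unbounded, then for all but at most $\mu$ many $\beta$, there are $\mu$ fibres of $h_\beta$ that meet $N$ in an unbounded set.
\end{lemma}

\begin{proof}
If $\mu$ is regular, choose $h_\beta(x)<\mu$ so that $\beta\mapsto h_\beta(x)$ is injective on $x$ for each $x<\mu^+$. If $\mu$ is singular, a theorem of Shelah \cite{Sh} provides an increasing sequence $(\mu_j)_{j<\cf\mu}$ of regular cardinals above $\cf\mu$ with supremum $\mu$, and a sequence $(f_x)_{x<\mu^+}$ that is increasing and cofinal in $\prod_j\mu_j$ under eventual domination. For $\beta<x$, let $j$ be least such that $f_\beta(k)<f_x(k)$ for all $k\ge j$, and put $h_\beta(x)=(j,f_x(j))$. For $x\le\beta$ put $h_\beta(x)=(0,0)$.

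Given $N$, let $V_\beta$ be the set of values that $h_\beta$ takes unboundedly often on $N$. As $h_\beta$ takes at most $\mu$ values, $h_\beta(x)\in V_\beta$ for all sufficiently large $x\in N$. Suppose that $|V_\beta|<\mu$ for all $\beta$ in an unbounded set $S\subseteq\mu^+$.

If $\mu$ is regular, there are $\eta<\mu$ and $S'\in[S]^\mu$ with $V_\beta\subseteq\eta$ for all $\beta\in S'$. For large $x\in N$, the map $\beta\mapsto h_\beta(x)$ injects $S'$ into $\eta$, a contradiction.

If $\mu$ is singular, shrink $S$ and choose $j_0$ so that $|V_\beta|\le\mu_{j_0}$ for all $\beta\in S$. Since $\{f_\beta\colon\beta\in S\}$ is cofinal, we may assume, after increasing $j_0$, that for every $j\ge j_0$ there is $S_j\in[S]^{\mu_j}$ such that $\{f_\beta(j)\colon\beta\in S_j\}$ is unbounded in $\mu_j$. For $k>j_0$, choose $g(k)<\mu_k$ above all $f_\beta(k)$ and all $\zeta$ with $(k,\zeta)\in V_\beta$, where $\beta$ ranges over $\bigcup_{j_0\le j<k}S_j$. Take $x\in N$ so large that $f_x$ eventually dominates $g$, and that $x>\beta$ and $h_\beta(x)\in V_\beta$ for all $\beta\in\bigcup_jS_j$. Choose $j\ge j_0$ with $f_x(k)>g(k)$ for all $k>j$, and then $\beta\in S_j$ with $f_\beta(j)\ge f_x(j)$. Now $h_\beta(x)=(j+1,f_x(j+1))\notin V_\beta$, a contradiction.
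\end{proof}

\subsection{Proof of Lemma~\ref{lem:small}}
By \ref{T1}, it suffices to partition every $Z\subseteq X$ into at most $\mu$ threads. We use induction on $\lambda=|Z|$. If $\lambda\le\mu$, take single vertices. If $\cf\lambda\le\mu<\lambda$, split $Z$ into $\cf\lambda$ smaller sets. So let $\cf\lambda>\mu$. By induction, it is enough to find at most $\mu$ disjoint threads in $Z$ that cover all but fewer than $\lambda$ of its vertices.

\smallskip
\emph{Case 1: $\lambda$ is singular or $\lambda=\mu^+$.} Take a model $M$ containing $Z$. If $\lambda=\mu^+$, identify $Z$ with $\mu^+$ and let $M$ also contain the sequence from Lemma~\ref{lem:split}. Pick $b\in B\setminus M$ and let
\[
I=\{i<\mu\colon|Z\cap N(b,i)|=\lambda\}.
\]
We claim that $Z$ contains disjoint rich $i$-threads of type $\lambda$, one for each $i\in I$. For singular $\lambda$, this follows from Lemmas~\ref{lem:long} and~\ref{lem:glue}. For $\lambda=\mu^+$, there is a single $\beta$ that satisfies the conclusion of Lemma~\ref{lem:split} for all the sets $Z\cap N(b,i)$ with $i\in I$. Recursively choose distinct fibres $Y_i$ of $h_\beta$ with $|Y_i\cap N(b,i)|=\lambda$. Each fibre lies in $M$, so Lemma~\ref{lem:long} applies to it.

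By \ref{R1}, the thread of colour $i$ can absorb all vertices of $Z\cap N(b,i)$ that are not yet on any of the threads. As $\cf\lambda>\mu$, fewer than $\lambda$ vertices remain.

\smallskip
\emph{Case 2: $\lambda>\mu^+$ is regular.} We first allow ourselves $\mu^+$ threads.

\begin{claim}
There are disjoint sets $L_\xi\subseteq Z$, for $\xi<\mu^+$, each a disjoint union of at most $\mu$ threads, that cover all but fewer than $\lambda$ vertices of $Z$.
\end{claim}

\begin{claimproof}
We define vertices $b_\xi\in B$, sets $Y_{\xi,i}$ and the sets $L_\xi$ recursively. At step $\xi$, choose $b_\xi$ outside a model that contains $Y_{\eta,i}$ for all $\eta<\xi$ and $i<\mu$. Put
\[
Y_{\xi,i}=\bigl(Z\cap N(b_\xi,i)\bigr)\setminus\bigcup_{\eta<\xi}L_\eta .
\]
Call $Y_{\xi,i}$ \emph{heavy} if more than $\chi$ vertices $b\in B$ satisfy $|Y_{\xi,i}\cap N(b,i)|=\lambda$. Let $L_\xi$ be the union of the heavy sets $Y_{\xi,i}$ with $i<\mu$.

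If $Y_{\xi,i}$ is heavy, then one such vertex $b$ lies outside a model containing $Y_{\xi,i}$. So $Y_{\xi,i}$ contains an $i$-thread of type $\lambda$, by Lemma~\ref{lem:long}. Any two vertices of $Y_{\xi,i}\subseteq N(b_\xi,i)$ are related by $\sim_i$, so by \ref{T3} this thread extends to one covering exactly $Y_{\xi,i}$. Thus $L_\xi$ is a disjoint union of at most $\mu$ threads.

If $Y_{\eta,i}$ is not heavy, then \eqref{star} gives $|Y_{\eta,i}\cap N(b_\xi,i)|<\lambda$ for all $\xi>\eta$. Now let $x\in Z\setminus\bigcup_\xi L_\xi$. As there are only $\mu$ colours, there are $\eta<\xi<\mu^+$ and $i$ with $c(x,b_\eta)=c(x,b_\xi)=i$. Then $x\in Y_{\eta,i}\cap N(b_\xi,i)$, and $Y_{\eta,i}$ is not heavy because $x\notin L_\eta$. So the uncovered vertices lie in a union of $\mu^+$ sets of size less than $\lambda$.
\end{claimproof}

Now pick $b\in B$ outside a model containing all the sets $L_\xi$. Let $I$ be the set of colours $i$ such that $|L_\xi\cap N(b,i)|=\lambda$ for unboundedly many $\xi<\mu^+$. There is $\xi^*<\mu^+$ with
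\[
|L_\xi\cap N(b,i)|<\lambda\quad\text{for all $i\notin I$ and $\xi\ge\xi^*$.}
\]
Choose distinct ordinals $\xi_i\ge\xi^*$, for $i\in I$, with $|L_{\xi_i}\cap N(b,i)|=\lambda$. By Lemma~\ref{lem:long}, each $L_{\xi_i}$ contains a rich $i$-thread of type $\lambda$, and these threads are disjoint. Put $Z'=\bigcup_{\xi\ge\xi^*}L_\xi$, and let the thread of colour $i$ absorb the unused vertices of $Z'\cap N(b,i)$. This covers all but fewer than $\lambda$ vertices of $Z'$. The sets $L_\xi$ with $\xi<\xi^*$ contribute at most $\mu$ further threads. \qed

\section{Covering a bipartition class of full size}\label{sec:full}

In this section we prove Lemma~\ref{lem:full}. If $|X|<\kappa$, then Lemma~\ref{lem:small} applies: in case (a) by tameness, and in case (b) because the strong limit $\nu$ is adequate for itself. So assume that $X=\kappa$. Reserve a set $B^*\subseteq B$ with $|B^*|=|B\setminus B^*|=\kappa$. By what we have just seen, it suffices to cover all but fewer than $\kappa$ vertices of $X$ by at most $\mu$ disjoint monochromatic paths avoiding $B^*$.

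Both cases use the following observation. Let $\theta>\mu^+$ be regular and $E\subseteq\theta$ unbounded. Say that two functions $E\to\mu$ \emph{agree} if they are equal on an unbounded set. Then
\begin{equation}\label{agree}
\text{among any $\mu^+$ functions $E\to\mu$, some two agree.}\tag{$\ddagger$}
\end{equation}
Indeed, otherwise they would take $\mu^+$ distinct values at every sufficiently large point of $E$.

\subsection{Singular cardinals (proof of Lemma~\ref{lem:full}(a))}
Let $\theta=\cf\kappa$, and let $(\kappa_\alpha)_{\alpha<\theta}$ be a strictly increasing continuous sequence of cardinals above $\theta$ with supremum $\kappa$. Partition $B\setminus B^*$ into sets $B_\beta$ of size $\kappa$, for $\beta<\theta$.

For each $\beta<\theta$ of cofinality $\mu^+$, choose $\chi_\beta<\kappa$ adequate for $\kappa_\beta$. We apply Section~\ref{sec:threads} to the graph $G[\kappa_\beta,B_\beta]$, the cardinal $\chi_\beta$ and a vertex $b_\beta\in B_\beta$ outside a model. We refer to the threads of this graph as threads \emph{of level $\beta$}. Put $N_{\beta,i}=N(b_\beta,i)\cap\kappa_\beta$.

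Let $U_\beta$ be the union of those sets $N_{\beta,i}$ that have size less than $\kappa_\beta$. As $\cf\kappa_\beta=\mu^+$, we have $|U_\beta|\le\kappa_\alpha$ for some $\alpha<\beta$. The ordinals of cofinality $\mu^+$ are stationary in $\theta$. So by Fodor's lemma, the same $\alpha$ works for all $\beta$ in an unbounded set $E$ of such ordinals. Removing from $E$ its accumulation points, we may assume that $\beta^-:=\sup(E\cap\beta)<\beta$ for all $\beta\in E$. Put $\rho_\beta=\kappa_{\beta^-}$. These cardinals increase to $\kappa$ and satisfy $\theta<\rho_\beta<\kappa_\beta$.

Let $W$ be the union of the sets $U_\beta$ with $\beta\in E$ and of all those sets $N_{\beta,i}\cap N_{\beta',i}$, with $\beta,\beta'\in E$ and $i<\mu$, that have size at most $\theta$. Then $|W|<\kappa$, and we shall cover $X\setminus W$.

Associate with $x\in X$ the function $\beta\mapsto c(x,b_\beta)$ on $E$. Let $F\subseteq X\setminus W$ be a maximal set of vertices whose functions pairwise do not agree. By \eqref{agree}, $|F|\le\mu$. Let
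\[
\Pi=\{(\beta,i)\in E\times\mu\colon N_{\beta,i}\cap F\ne\emptyset\}.
\]
By the maximality of $F$, we can assign to every $x\in X\setminus W$ a pair $(\beta,i)\in\Pi$ with $x\in N_{\beta,i}$ and $x<\rho_\beta$.

For each $(\beta,i)\in\Pi$, choose $y\in N_{\beta,i}\cap F$. Divide $\Pi$ into at most $\mu$ groups according to the pair $(y,i)$, and select a \emph{leader} in each group. If $(\beta,i)$ has leader $(\beta_0,i)$, then $y\notin W$ implies that
\[
|N_{\beta,i}|=\kappa_\beta\qquad\text{and}\qquad|N_{\beta,i}\cap N_{\beta_0,i}|>\theta .
\]
In particular, by Lemma~\ref{lem:long} there is a rich $i$-thread of level $\beta$ and type $\kappa_\beta$. Using \ref{R2}, we choose the following objects, in this order and pairwise disjoint:
\begin{enumerate}
\item for each $(\beta,i)\in\Pi$ with leader $(\beta_0,i)$, two vertices $u_{\beta,i},v_{\beta,i}\in N_{\beta,i}\cap N_{\beta_0,i}$;
\item for each leader $(\beta_0,i)$, a rich $i$-thread $T_{\beta_0,i}$ of level $\beta_0$ and type $\theta$;
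\item for each $(\beta,i)\in\Pi$, in order of increasing $\beta$, a closed rich $i$-thread $Q_{\beta,i}$ of level $\beta$ and size $\rho_\beta$.
\end{enumerate}
This is possible because (1) and (2) use at most $\theta$ vertices, and at most $\rho_\beta<\kappa_\beta$ vertices have been used when $Q_{\beta,i}$ is chosen.

Let $Q_{\beta,i}$ absorb the unused vertices assigned to $(\beta,i)$, of which there are at most $\rho_\beta$. Then $u_{\beta,i}\cat Q_{\beta,i}\cat v_{\beta,i}$ is an $i$-thread of level $\beta$ whose ends lie in $N_{\beta_0,i}$, where $(\beta_0,i)$ is the leader of $(\beta,i)$. Insert it into its own slot of $T_{\beta_0,i}$. We obtain at most $\mu$ disjoint well-ordered sets covering $X\setminus W$.

It remains to choose connectors. Give level $\beta_0$ to the vertices of $T_{\beta_0,i}$ and to the vertices $u_{\beta,i}$ inserted into it. Give level $\beta$ to $v_{\beta,i}$ and to the vertices of the enlarged $Q_{\beta,i}$. A non-first vertex of level $\beta$ has more than $\chi_\beta$ connectors in $B_\beta$. All vertices of level $\beta$ lie in $\kappa_\beta$, so there are at most $\chi_\beta$ of them. Hence we can choose distinct connectors and obtain the desired paths as in \ref{T1}. \qed

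\subsection{Successors of singular cardinals (proof of Lemma~\ref{lem:full}(b))}
Let $\theta=\cf\nu$, and let $(\nu_\alpha)_{\alpha<\theta}$ be an increasing sequence of strongly compact cardinals above $\mu$ with supremum $\nu$. For each $\alpha$, take a uniform $\nu_\alpha$-complete ultrafilter $\mathcal U_\alpha$ on $B'=B\setminus B^*$. The \emph{pattern} of $x\in X$ is the function $t\colon\theta\to\mu$ with $N(x,t(\alpha))\cap B'\in\mathcal U_\alpha$ for all $\alpha$. Call a pattern \emph{frequent} if $\kappa$ vertices have it. There are at most $2^\theta<\nu$ patterns, so it suffices to cover the vertices with frequent patterns. We use threads in $G[X,B']$ with $\chi=\nu$.

Let $F$ be a maximal set of frequent patterns no two of which agree. By \eqref{agree}, $|F|\le\mu$. For each $t\in F$ and each colour $i$ that $t$ takes unboundedly often, choose a set $Y_{t,i}$ of $\kappa$ vertices of pattern $t$, all these sets being disjoint, and order it in type $\kappa$. Any fewer than $\nu$ vertices of $Y_{t,i}$ have $\kappa$ common neighbours in colour $i$ in $B'$. Every ordinal below $\kappa$ has cofinality less than $\nu$, so $Y_{t,i}$ is an $i$-thread.

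The pattern of any other vertex $x$ that we have to cover agrees with some $t\in F$. As $\theta>\mu$, there is a colour $i$ that both patterns take at the same unboundedly many places. Then $x\sim_i y$ for all $y\in Y_{t,i}$. Insert each such $x$ at its own place in the corresponding $Y_{t,i}$ by \ref{T3}, and apply \ref{T1}. \qed

\section{Using each colour at most twice}\label{sec:twice}

In this section we prove Theorem~\ref{thm:twice}.

\subsection{Constructing the partitions}
Assume that $\cf\kappa>2^\mu$. We treat $G=K_\kappa$ and $G=K_{\kappa,\kappa}$ together. Let $V=V(G)$, and let $c$ be the colouring. The graph $K_\kappa$ has one \emph{side}, $(X,B)=(V,V)$. The graph $K_{\kappa,\kappa}$ has two sides $(X,B)$, namely the two orderings of its bipartition. In either case the sets $X$ partition $V$. We shall partition $V$ using at most one path for each side and each colour.

\smallskip
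\emph{Case 1: $\kappa$ is weakly compact.} Enumerate $V$ as $(v_\xi)_{\xi<\kappa}$, and let $V_\xi=\{v_\eta\colon\eta<\xi\}$. For each side, consider the functions $X\cap V_\xi\to\mu$ that have the form $c(\cdot,b)$ for $\kappa$ many $b\in B\setminus V_\xi$. As $\kappa$ is inaccessible, they form a tree of height $\kappa$ with non-empty levels of size ${<}\kappa$. A cofinal branch gives $f\colon X\to\mu$ all of whose restrictions to the sets $X\cap V_\xi$ are of this kind.

We build the paths in $\kappa$ steps. If $v_\xi$ is unused at step $\xi$, take the side with $v_\xi\in X$ and put $i=f(v_\xi)$. To the path for this side and colour $i$, append first an unused $b\in B\setminus V_{\xi+1}$ with $c(\cdot,b)=f$ on $X\cap V_{\xi+1}$, and then $v_\xi$. The vertices $v_\eta$ appended to this path at earlier steps $\eta$ are cofinal below $b$ and joined to $b$ in colour $i$, so we do obtain paths.

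\smallskip
\emph{Case 2: $\kappa$ is a singular strong limit.} Let $\theta=\cf\kappa$. By the pigeonhole principle, we can recursively choose an increasing sequence $(V_\beta)_{\beta<\theta}$ with union $V$ and $2^\theta\le|V_\beta|<\kappa$, and for each side sets
\[
R_\beta\subseteq B\cap(V_{\beta+1}\setminus V_\beta)\quad\text{with}\quad|R_\beta|=|V_\beta|^+,
\]
such that each $x\in X\cap V_\beta$ sends only one colour $f_\beta(x)$ to $R_\beta$. (We suppress the side in the notation.) Let $N_{\beta,i}=\{x\in X\cap V_\beta\colon f_\beta(x)=i\}$. Let $W$ be the union, over all sides, of those sets $N_{\beta,i}\cap N_{\beta',i}$ that have size at most $\theta$. Then $|W|\le\theta$.

\begin{claim}
For each side there are $\beta_0<\theta$, $I\subseteq\mu$ and sets $E_i\subseteq\theta$ containing $\beta_0$, for $i\in I$, such that the sets $N_{\beta,i}$ with $i\in I$ and $\beta\in E_i$ cover $X\setminus W$ and satisfy $|N_{\beta,i}\cap N_{\beta_0,i}|>\theta$.
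\end{claim}

\begin{claimproof}
Take $M\prec H(\Theta)$ of size $2^\mu$ that is closed under $\mu$-sequences, includes $\mu+1$, and contains $X$, $W$ and the sequences $(V_\beta)$ and $(f_\beta)$. As $\theta>2^\mu$ is regular, there is $\beta_0<\theta$ above $M\cap\theta$. Then $X\cap M\subseteq V_{\beta_0}$. Let $I$ be the set of values of $f_{\beta_0}$ on $M\cap(X\setminus W)$, and for $i\in I$ choose $y_i\in M\cap N_{\beta_0,i}\setminus W$. Put $E_i=\{\beta<\theta\colon y_i\in N_{\beta,i}\}$. Since $y_i\notin W$, the required inequality holds.

The family $(y_i)_{i\in I}$ lies in $M$, and hence so does $\bigcup_{i\in I}\bigcup_{\beta\in E_i}N_{\beta,i}$. This set includes $M\cap(X\setminus W)$, because $\beta_0\in E_i$ for all $i\in I$. By elementarity, it includes $X\setminus W$.
\end{claimproof}

Delete $W$ from all the sets $R_\beta$. As $\mu^\theta<|R_{\beta_0}|$ and $|R_{\beta_0}|$ is regular, we can shrink $R_{\beta_0}$, keeping its size, so that each $w\in W\cap X$ also sends only one colour $f_{\beta_0}(w)$ to it. Put $E_i=\{\beta_0\}$ for $i\notin I$. Label each $x\in X\setminus W$ with a pair $(\beta,i)$ from the claim such that $x\in N_{\beta,i}$, and label each $w\in W\cap X$ with $(\beta_0,f_{\beta_0}(w))$. For all sides, all $i\in I$ and all $\beta\in E_i$, choose distinct vertices
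\[
u_{\beta,i},v_{\beta,i}\in N_{\beta,i}\cap N_{\beta_0,i}\quad\text{and}\quad w_{\beta,i}\in R_{\beta_0},
\]
and regard these at most $\theta$ vertices as used.

Now proceed by recursion on $\beta<\theta$. For each side and each $i$ with $\beta\in E_i$, list the unused vertices labelled $(\beta,i)$ in some well-order. If $i\in I$, add $u_{\beta,i}$ as the first and $v_{\beta,i}$ as the last entry. Place an unused vertex of $R_\beta$ immediately before each non-first entry. This gives a path $P_{\beta,i}$ in colour $i$, possibly empty if $i\notin I$. We never run out of vertices: the entries lie in $V_\beta\cup W$, which avoids $R_\beta$, and all but at most $\theta$ of the vertices used before step $\beta$ lie in $V_\beta$.

At the end, every vertex has been used exactly once. For $i\notin I$, keep the path $P_{\beta_0,i}$. For $i\in I$, concatenate the paths $w_{\beta,i}\cat P_{\beta,i}$ for $\beta\in E_i$ in increasing order. The result is a path in colour $i$, since $w_{\beta,i}$ is joined in colour $i$ to $u_{\beta,i}$ and to all the vertices $v_{\beta',i}$. This proves that (ii) implies (i) and the statement about $K_\kappa$.

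\subsection{The threshold is sharp}
Assume that $\theta=\cf\kappa\le2^\mu$, and note that $2^\mu<\kappa$. We colour the complete bipartite graph with classes $A$ and $B$ of size $\kappa$. The colours are a symbol $\star$ and the pairs $(a,m)$, where $a\subseteq\mu$ is finite and $m<\omega$. Partition $B$ into sets $B_\beta$ of size ${<}\kappa$, for $\beta<\theta$, and fix distinct functions $z_\beta\colon\mu\to2$.

A \emph{plan} $T$ assigns to each pair $(a,m)$ a set $T(a,m)$ of at most two functions $a\to2$. There are at most $2^\mu$ plans, so we can partition $A$ into sets $A_T$ of size $\kappa$, one for each plan.

Fix a plan $T$. Call $s\colon a\to2$ \emph{blocked} if $s\in T(a,m)$ for all but finitely many $m$. For each $a$, at most two functions are blocked, and we can assign distinct numbers $m_T(s)$ to the other functions $s\colon a\to2$ so that $s\notin T(a,m_T(s))$. If $z_\beta\restriction a$ is not blocked for some $a$, choose such an $a$ and give all edges between $A_T$ and $B_\beta$ the colour $(a,m_T(z_\beta\restriction a))$. Otherwise give them the colour $\star$. This last case occurs for at most two $\beta$, since any three of the functions $z_\beta$ have distinct restrictions to some finite set.

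If a vertex of $A_T$ sends edges of colour $(a,m)$ to $B_\beta$ and $B_{\beta'}$, then $z_\beta\restriction a=z_{\beta'}\restriction a\notin T(a,m)$. Since paths are connected, the function $z_\beta\restriction a$ is therefore the same for all sets $B_\beta$ met by a non-trivial path of colour $(a,m)$. Call it the \emph{trace} of the path.

Suppose there is a partition into monochromatic paths that uses no colour more than twice. Let $T(a,m)$ be the set of traces of its non-trivial paths of colour $(a,m)$. Then $T$ is a plan, and none of these paths meets $A_T$. On a path of colour $\star$, each vertex of $A_T$ other than the last vertex of the path is followed by a vertex from one of two fixed sets $B_\beta$. So the paths of colour $\star$ cover fewer than $\kappa$ vertices of $A_T$. There are at most $\mu$ trivial paths. Hence $A_T$ is not covered, a contradiction. This completes the proof of Theorem~\ref{thm:twice}. \qed

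\section{Colourings without large monochromatic paths}\label{sec:negative}

It remains to prove Lemma~\ref{lem:negative}. We take $\kappa$ as the vertex set of $K_\kappa$.

\begin{proof}[Proof of Lemma~\ref{lem:negative}(a)]
Partition $\kappa$ into sets $V_\alpha$ of size ${<}\kappa$, for $\alpha<\cf\kappa$. If $\cf\kappa\le\mu$, colour each edge with the larger index of the parts containing its ends. Each colour then meets fewer than $\kappa$ vertices.

Let $\cf\kappa=\mu^+$. Following Erd\H{o}s and Kakutani \cite{EK}, colour $K_{\mu^+}$ with $\mu$ colours so that the edges from any vertex to smaller vertices get distinct colours. Each colour class is a forest, as one sees by considering the largest vertex of a cycle. Root its trees, and split its edges into two classes according to the parity of their distance from the root. This gives a $\mu$-colouring of $K_{\mu^+}$ whose monochromatic components are stars.

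Give the edges between $V_\alpha$ and $V_\beta$ the colour of $\alpha\beta$, and use one new colour inside the parts. In every monochromatic component, all edges meet a single part $V_\alpha$. But a path of size $\kappa$ contains $\kappa$ disjoint edges.
\end{proof}

For the other two parts we use the following observation, made for $\omega_1$ in \cite[\S3]{S17}.

\begin{lemma}\label{lem:club}
Let $\kappa$ be regular and uncountable, and suppose that a colouring of $K_\kappa$ has a path of size $\kappa$ in colour $i$. Then for club many $\delta<\kappa$ there is $\eta\ge\delta$ such that $N(\eta,i)\cap\delta$ is unbounded in $\delta$.
\end{lemma}

\begin{proof}
Let $(v_\xi)_{\xi<\kappa}$ be an initial segment of the path. The set $C$ of all $\delta$ with $\{\xi\colon v_\xi<\delta\}=\delta$ is a club. If $\delta$ is an accumulation point of $C$, then $\eta=v_\delta$ is as required.
\end{proof}

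\begin{proof}[Proof of Lemma~\ref{lem:negative}(b)]
Let $(\nu_j)_{j<\cf\nu}$ be infinite cardinals below $\nu$ with supremum $\nu$. We can colour the edges so that every vertex has at most $\nu_j$ smaller neighbours in colour $j$. Then the conclusion of Lemma~\ref{lem:club} fails for colour $j$ at every $\delta$ of cofinality $\nu_j^+$, and these ordinals form a stationary set.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:negative}(c)]
Let $S\subseteq\kappa$ be a non-reflecting stationary set of limit ordinals, and partition it into stationary sets $S_n$ for $n<\omega$. The following argument is familiar from the study of paracompactness in ordered spaces \cite{EL}.

\begin{claim}
For each $\eta<\kappa$ there is a regressive function $g_\eta$ on $S\cap(\eta+1)$ such that every ordinal lies in only finitely many of the intervals $(g_\eta(\delta),\delta)$.
\end{claim}

\begin{claimproof}
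We use induction on $\eta$; only limits need attention. Choose a closed unbounded set $C\subseteq\eta$ that contains $0$ and avoids $S$. (If $\cf\eta=\omega$, use $0$ and an $\omega$-sequence of successor ordinals.) Each $\delta\in S\cap\eta$ lies strictly between two consecutive elements $\gamma<\gamma'$ of $C$, and we put $g_\eta(\delta)=\max\{\gamma,g_{\gamma'}(\delta)\}$. If $\eta\in S$, put $g_\eta(\eta)=0$. Every ordinal lies in at most one such gap $(\gamma,\gamma')$, so the claim follows.
\end{claimproof}

For $x<\eta$, colour the edge $x\eta$ with the least $n$ such that $x$ lies in no interval $(g_\eta(\delta),\delta)$ with $\delta\in S_n\cap(\eta+1)$. Such an $n$ exists by the claim. If $\delta\in S_n$ and $\eta\ge\delta$, then $N(\eta,n)\cap\delta$ is bounded by $g_\eta(\delta)<\delta$. As $S_n$ is stationary, Lemma~\ref{lem:club} shows that there is no path of size $\kappa$ in colour $n$.
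\end{proof}

\end{document}
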